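# Greedy for Online Steiner Forest: Tight Ratios for Excluded Minors and Doubling Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In online Steiner Forest, $k$ pairs of vertices are revealed in sequence. The greedy algorithm joins each pair by a cheapest path, counting the edges it already owns as free. Awerbuch, Azar, and Bartal conjectured that greedy is $O(\log k)$-competitive. Gholami, Hajiaghayi, Hajiaghayi, and Jabbarzade recently disproved this by showing that the worst-case ratio is $\Theta(\log k\log\log k)$.

We strengthen both halves of their result. We prove that the ratio is $O(\log k+\log M\log\log k)$, where $M\le 2k$ is the number of hubs per terminal needed to intercept paths between terminals. This gives $O(\log k+\log h\log\log h)$ on $K_h$-minor-free graphs, and $O(\log k+d\log^2 d)$ when the terminals have doubling dimension $d$. In particular, the conjecture holds for planar graphs, for every proper minor-closed class, and in every fixed dimension. Both bounds are tight until they reach $\log k\log\log k$. To show this, we construct instances of ratio $\Omega(\log k\log\log k)$ whose doubling dimension is only $O(\log k/\log\log k)$.

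## 1 Introduction

An instance of online Steiner Forest consists of a graph $G=(V,E)$ with positive edge costs and a sequence of terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. Each pair must be connected before the next is revealed, and purchases are permanent. The *greedy* algorithm sets the cost of its earlier purchases to zero and buys a shortest $s_i$–$t_i$ path. We write $\mathrm{ALG}$ for its total cost and $\mathrm{OPT}$ for the cost of the cheapest forest connecting all pairs.

For online Steiner Tree, greedy has the optimal ratio $\Theta(\log k)$ [IW91]. Awerbuch, Azar, and Bartal [AAB04] showed that it is $O(\log^2k)$-competitive for Steiner Forest and conjectured $O(\log k)$. Berman and Coulston [BC97] reached $O(\log k)$ with a different algorithm. Bamas, Drygala, and Maggiori [BDM22] proved $O(\log k\log\log k)$ for greedy when no payment is more than polylogarithmically smaller than the original distance of its pair. Gholami, Hajiaghayi, Hajiaghayi, and Jabbarzade [GHHJ26] removed this restriction and proved a matching lower bound.

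Their bound cannot be improved as a function of $k$ alone. However, their hard instances are built from a random matching, and their upper bound charges $\log\log k\cdot\mathrm{OPT}$ to each of $\log k$ cost scales on every graph. To our knowledge, the conjecture remained open even for planar graphs and for points in the plane.

We show that the extra cost is an additive term governed by the geometry of the instance. We determine its worst-case order for every excluded clique minor and every doubling dimension.

### 1.1 Main Results

Let $X$ be the set of terminals. Distances below refer to the original costs.

**Definition 1.1 (Hub number).** For $0<\varepsilon\le1$, let $M(\varepsilon)$ be the least $M\ge1$ with the following property. For every $R>0$ and every $Y\subseteq X$ there is a set $\mathcal H\subseteq Y\times V$ with $|\mathcal H|\le M|Y|$ such that every path of cost at most $R$ between distinct $x,y\in Y$ passes within distance $\varepsilon R$ of a vertex $z$ with $(x,z),(y,z)\in\mathcal H$.

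Taking $\mathcal H=Y\times Y$ shows that $M(\varepsilon)\le2k$.

**Theorem 1 (Upper bound).** *Let $\varepsilon_k=2^{-21}(\log_2 8k)^{-3}$ and $M=M(\varepsilon_k)$. On every instance, and under every tie-breaking rule,*
$$\mathrm{ALG}\le C\bigl(\log(2k)+\log(2M)\log\log(4k)\bigr)\,\mathrm{OPT},$$
*where $C$ is an absolute constant.*

The trivial estimate $M\le2k$ recovers the upper bound of [GHHJ26]. Theorem 1 is asymptotically stronger whenever $M=k^{o(1)}$. Our proof does not use their theorem.

Recall that a metric has *doubling dimension* at most $d$ if every ball can be covered by $2^d$ balls of half the radius.

**Theorem 2 (Excluded minors and bounded dimension).**

*(a) If $G$ has no $K_h$ minor, where $h\ge4$, then $\mathrm{ALG}=O(\log(2k)+\log h\log\log h)\,\mathrm{OPT}$.*

*(b) If the metric induced on $X$ has doubling dimension at most $d$, where $d\ge2$, then $\mathrm{ALG}=O(\log(2k)+d\log^2d)\,\mathrm{OPT}$.*

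Part (b) places no restriction on the Steiner vertices. It applies to terminals in any $d$-dimensional normed space, since these have doubling dimension $O(d)$.

**Theorem 3 (Lower bound).** *For every sufficiently large integer $m$ there is an instance with $m^{m+1}$ vertices and fewer than $m^{m+1}$ pairs such that every set of vertices has doubling dimension at most $9(m+1)$ and*
$$\mathrm{ALG}=\Omega(m\log^2m)\,\mathrm{OPT}$$
*under every tie-breaking rule.*

**Corollary 1.2.** *Let $h\ge4$, let $d\ge3$, and let $k$ exceed an absolute constant. The worst-case ratio of greedy with $k$ pairs is*
$$\Theta\bigl(\log k+\min\{\log h\log\log h,\ \log k\log\log k\}\bigr)$$
*on $K_h$-minor-free graphs. On instances whose terminals have doubling dimension at most $d$, it is*
$$\Theta\bigl(\log k+\min\{d\log^2d,\ \log k\log\log k\}\bigr).$$

Thus the conjectured bound holds on these classes exactly when $\log h=O(\log k/\log\log k)$ and $d=O(\log k/(\log\log k)^2)$, respectively. We do not know whether the term $d\log^2d$ is necessary in Euclidean space. Table 1 compares the results.

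| Setting | Ratio of greedy | Reference |
|---|---|---|
| General graphs | $O(\log^2k)$ | [AAB04] |
| General graphs | $\Theta(\log k\log\log k)$ | [GHHJ26] |
| Hub number $M$ | $O(\log k+\log M\log\log k)$ | This paper |
| Planar graphs | $\Theta(\log k)$ | This paper |
| No $K_h$ minor, $h\le k$ | $\Theta(\log k+\log h\log\log h)$ | This paper |
| Doubling dimension $d\le\log k/\log\log k$ | $\Theta(\log k+d\log^2d)$ | This paper |

*Table 1: Bounds for greedy in online Steiner Forest.*

### 1.2 Related Work

**Analyses of greedy.** Our work is closest to [GHHJ26], from which we take three ideas. The first is to replace requests by auxiliary pairs joined by short walks, absorbing the exceptions into a fraction of $\mathrm{ALG}$. The second is to pay for dense regions by decreasing a potential that starts at $\mathrm{OPT}$. The third, used in the lower bound, is to test random shortcuts with all future shortcuts present and to count competing paths with exponential weights. The girth argument goes back to [AAB04]. Our cutting of purchased paths at terminals is related to the terminal-only contraction rule studied in [BDM22].

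**Online network design.** Alon and Azar [AA93] studied online Steiner Tree in the plane. Hajiaghayi, Liaghat, and Panigrahi [HLP17] gave a logarithmic ratio for node-weighted Steiner Forest on minor-free graphs, using a different algorithm. Long, Mahabadi, Sarkar, and Tarnawski [LMST26] obtained a constant ratio by allowing recourse.

**Spanners.** Charging the edges of many scales to a spanning tree is central to the theory of light spanners [CW18, BLW19]. Lemma 4.12 uses the distinction between small and large neighborhoods familiar from spanner clustering [BS07]. See [PT26] for a recent greedy form of it.

**Hubs and separators.** Definition 1.1 is a coarse form of 2-hop labeling [CHKZ03]. Thorup [T04] built comparable labels for planar graphs from shortest-path separators. For $K_h$-minor-free graphs, the metric weak coloring numbers of Bourneuf and Pilipczuk [BP24] give hub sets of size exponential in $h$. We need polynomial dependence on $h$, which we obtain by adapting the separator algorithm of Plotkin, Rao, and Smith [PRS94].

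**Organization.** Section 2 outlines the arguments and Section 3 sets up notation. Section 4 proves Theorems 1 and 2. Section 5 proves Theorem 3 and Corollary 1.2.

## 2 Overview of the Proofs

### 2.1 Upper Bound: Removing the Loss at Each Scale

The analysis of [GHHJ26] has two terms of order $\log k\log\log k$. One pays for dense regions of the optimum. The other pays $\log\log k$ per scale in sparse regions, because an auxiliary pair may be polylogarithmically longer than the payment it represents. We eliminate the second term and shrink the first.

**1. Witnesses of constant stretch (Section 4.1).** We cut greedy's purchases into *links*. A *witness* for a link of price about $r$ is a walk of length $O(\Lambda r)$ between two terminals. Its ends are far apart in the residual metric before the link is bought, and close afterward.

A link can fail to have a witness by attaching to a long stretch of purchased edges with no terminal nearby. The link itself then supplies a terminal near that stretch. This terminal serves all later links of the same scale. It also serves all links of much larger scale, *including earlier ones*. Each stretch is therefore charged at few scales, and a constant $\Lambda$ handles most of the cost.

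**2. Optimal trees of different sizes (Section 4.2).** A terminal is useful at scale $r$ only if its optimal tree has diameter at least $r$. We group the requests as in a centered interval tree. At level $j$ there are $2^{j-1}$ groups, which forces $\Lambda$ up to $O(4^j)$. In return, each optimal tree takes part in only $O(2^{-j}\log k)$ scales at that level.

**3. Paying for crowded regions (Section 4.3).** Our potential is the Hausdorff content of the optimal forest. If a ball contains many more net points than a path crossing it would need, then covering it by a single set lowers the content. These savings telescope over the scales.

**4. Counting witnesses (Sections 4.4 and 4.5).** The witnesses of one scale form a graph of large girth on a net. Away from heavily crowded regions, the Moore bound gives a total of $O(\log k)\,\mathrm{OPT}$. Inside them, hubs show that girth $O(\log M)$ already forces a linear number of edges. These regions cost $O(\log M\log\log k)\,\mathrm{OPT}$.

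### 2.2 Lower Bound: Random Shortcuts on a Torus

We add random shortcuts to a torus of dimension $m+1$. Each shortcut costs at least a constant fraction of the distance between its ends, so the dimension stays $O(m)$. A route that bypasses a shortcut closes a cycle, and the displacements along this cycle sum to zero. A sum of many random displacements vanishes with probability $m^{-\Omega(m)}$. This lets the shortcuts of one price cost $\Omega(m\log m)\,\mathrm{OPT}$ in total, and $\Theta(\log m)$ prices can coexist.

## 3 Preliminaries

We regard each edge $e$ as an interval of length $c(e)$. Points and walks may lie inside edges. Balls $B(x,R)$ are closed. Lengths, diameters, and $\operatorname{dist}$ use the original costs. At any moment, the *residual length* of a walk counts only its unpurchased part, and residual distance is defined accordingly. Residual distances never increase. A walk between distinct vertices contains a simple path of $G$ between them whose length and residual length are no larger.

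Let $Q_i$ be the path chosen for pair $i$, and let $p_i$ be the payment. We imagine that greedy buys the new edges of $Q_i$ one at a time, starting at $s_i$. Since $Q_i$ is a shortest residual path, it never leaves and re-enters a component of purchased edges. Hence the purchased edges always form a forest. Isolated vertices count as components.

Fix an optimal forest $F^*$, and assume $\mathrm{OPT}>0$. A terminal is *$r$-active* if its tree in $F^*$ has diameter at least $r$ as a subset of $G$.

A set is *$\rho$-separated* if its pairwise distances exceed $\rho$. A *$\rho$-net* of a set is a maximal $\rho$-separated subset. When the net is clear, $[x]$ denotes a net point nearest to $x$.

We use the standard fact that a graph with $n$ vertices and more than $an$ edges has a subgraph of minimum degree greater than $a$. Logarithms are natural unless a base is shown.

## 4 The Upper Bound

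Rescale the costs so that $\mathrm{OPT}=2k$. Let $L=2^J$ be the least power of two with $L\ge\log_2(8k)$. Then $L\ge4$ and $\varepsilon_k\le2^{-18}L^{-3}$. We will prove that $\mathrm{ALG}=O(L+\log(2M)\log L)\,\mathrm{OPT}$.

### 4.1 Links and Witnesses

Fix a set $I$ of requests, and call their endpoints *anchors*. All $k$ requests still take part in the execution.

**Definition 4.1 (Hull and links).** At any moment, the *hull* consists of the anchors and all purchased paths between anchors. It has one tree in each purchased component that contains an anchor. The hull changes only when a new edge merges two such components. It then gains the path joining their two hull trees, which we call a *link*.

The links are edge-disjoint, so their total length is at most $\mathrm{ALG}$. There are fewer than $2|I|$ of them.

**Definition 4.2 (Priced links).** Let $i\in I$. Among the components present when request $i$ arrives, let $C_0\ni s_i,\ C_1,\dots,C_a\ni t_i$ be those that contain an anchor and meet $Q_i$, in order along $Q_i$. The request creates $a$ links, the $b$th of them when the purchase reaches $C_b$. We call these links *priced*.

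The *price* $\ell_e$ of the $b$th link $e$ is the cost of the new edges of $Q_i$ between $C_{b-1}$ and $C_b$. Its *scale* $r_e$ is the power of two with $r_e\le\ell_e<2r_e$. *Before $e$* means just before the first of these edges is bought. *After $e$* means just after the last is bought.

The prices for request $i$ sum to $p_i$. Different priced links occupy disjoint periods of time, so they are linearly ordered.

Before $e$, the two hull trees that $e$ joins already exist, and
$$\text{their residual distance is at least }\ell_e.\tag{1}$$
Indeed, when request $i$ arrives, the residual distance from $s_i$ to $C_b$ equals the sum of the first $b$ prices. The purchases made since then cost the sum of the first $b-1$ prices, and they reduce this distance by at most that amount.

We first show that, on average, one side of a link is close to an anchor.

**Lemma 4.3.** *For each link $e$ one can choose an endpoint $b_e$, lying in one of the two hull trees joined by $e$, and an anchor $u_e$ in the other tree, so that the following holds. If $W_e$ is the length of the $u_e$–$b_e$ path in the merged hull tree, then $\sum_eW_e\le2\,\mathrm{ALG}$.*

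*Proof.* For a hull tree $T$, let $\phi(T)$ be the largest distance within $T$ from a point to its nearest anchor. Suppose $e$ joins $T_1$ and $T_2$, with $\phi(T_1)\le\phi(T_2)$. Let $b_e$ be its endpoint in $T_2$. Let $u_e$ be the anchor nearest, within $T_1$, to its other endpoint. Then $W_e\le\phi(T_1)+c(e)$.

The merged tree has $\phi\le\phi(T_2)+c(e)$. Hence the sum of $\phi$ over all hull trees increases by at most $c(e)-\phi(T_1)$. This sum starts at zero and stays nonnegative, so $\sum_e\phi(T_1)\le\sum_ec(e)\le\mathrm{ALG}$. ∎

We fix these choices from now on.

**Definition 4.4 (Witness).** A *$(\Lambda,\eta)$-witness* for a priced link $e$ is a walk from $u_e$ to an anchor $v$ such that:

1. its length is at most $2\Lambda r_e$;
2. its residual length after $e$ is at most $\eta r_e$;
3. the residual distance between $u_e$ and $v$ before $e$ is at least $r_e/2$.

**Lemma 4.5.** *Let $\Lambda\ge2$ and $0<\eta\le1/2$. The priced links with no $(\Lambda,\eta)$-witness have total price at most*
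$$\frac{8\log_2(4\Lambda/\eta)}{\Lambda}\,\mathrm{ALG}.$$

*Proof.* A priced link with $W_e>\Lambda r_e/2$ has $\ell_e<4W_e/\Lambda$. By Lemma 4.3, such links have total price at most $8\,\mathrm{ALG}/\Lambda$. In the rest of the proof we consider only priced links with $W_e\le\Lambda r_e/2$.

An *escape* for $e$ is a walk from $b_e$ to an anchor, of length at most $\Lambda r_e$, whose residual length before $e$ is at most $\eta r_e$. The purchased $u_e$–$b_e$ path followed by an escape is a witness. Conditions 1 and 2 are immediate. Condition 3 follows from (1), since $\ell_e-\eta r_e\ge r_e/2$.

Call $e$ *stranded* if it has no escape. Before a stranded link $e$, the hull tree containing $b_e$ has a path from $b_e$ to an anchor, and this path is longer than $\Lambda r_e$. Let $P_e$ be its initial segment of length $\Lambda r_e/4$. All of $P_e$ is purchased before $e$.

Suppose that $e\ne f$ are stranded and that $P_e$ and $P_f$ share a point. Walk from $b_e$ along $P_e$ to this point, then along $P_f$ to $b_f$, and then along the hull path to the anchor $u_f$. The first part has length at most $\Lambda r_e/4$ and is free before $e$. The remainder has length at most $3\Lambda r_f/4$. This walk is an escape for $e$ in each of the following cases.

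- $r_f=r_e$ and $f$ precedes $e$. The walk has length at most $\Lambda r_e$, and all of it is purchased before $e$.
- $r_f\le\eta r_e/\Lambda$, with $e$ and $f$ in either order. The remainder has length at most $\eta r_e$, whether or not it has been purchased.

Both cases are therefore impossible. So the stranded links whose segments contain a given point have distinct scales, all within a factor $\Lambda/\eta$ of each other. Each point thus lies in at most $1+\log_2(\Lambda/\eta)$ segments. The segments lie in greedy's final forest, so
$$\sum_{e\text{ stranded}}\frac{\Lambda r_e}4\le\bigl(1+\log_2(\Lambda/\eta)\bigr)\mathrm{ALG}.$$
Use $\ell_e<2r_e$ and add the bound from the first paragraph. ∎

### 4.2 Grouping the Requests

Requests with $p_i<2$ cost at most $\mathrm{OPT}$ in total. For every other request, let $D_i$ be the diameter of its tree in $F^*$. Since $2\le p_i\le D_i\le2k$, the integer interval
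$$\bigl[\lfloor\log_2p_i\rfloor,\ \lfloor\log_2D_i\rfloor\bigr]$$
is nonempty and lies in $[1,L-1]$.

**Definition 4.6 (Groups).** Put request $i$ in the group $I_\sigma$, where $\sigma$ is the integer in this interval divisible by the highest power of two. The *width* $w$ of the group is the largest power of two dividing $\sigma$. Its *level* is the integer $j\in[1,J]$ with $w=L/2^j$.

There are $2^{j-1}$ groups of level $j$. The integers $\sigma\pm w$ are divisible by $2w$, so they lie outside the interval. Hence every $i\in I_\sigma$ satisfies
$$2^{\sigma-w+1}\le p_i<2^{\sigma+1},\qquad 2^\sigma\le D_i<2^{\sigma+w}.\tag{2}$$
Let $F_\sigma$ be the union of the trees of $F^*$ with diameter in $[2^\sigma,2^{\sigma+w})$. It contains all endpoints of $I_\sigma$. Within one level, the forests $F_\sigma$ are disjoint.

Apply Section 4.1 separately to each group, with that group's endpoints as anchors. By (2), a priced link of $I_\sigma$ has $r_e\le2^\sigma$, so every anchor of its group is $r_e$-active. Priced links of different groups come from different requests, so they also occupy disjoint periods.

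**Definition 4.7 (Retained links).** Put $\Lambda_j=2^{10}4^j$, so that $\Lambda_J=2^{10}L^2$. A priced link of a level-$j$ group $I_\sigma$ is *retained* if $r_e\ge2^{\sigma-w-3}$ and it has both

- a *coarse witness*, with parameters $(\Lambda_j,\ 1/100)$, and
- a *fine witness*, with parameters $(\Lambda_J,\ 1/(200L))$.

We fix one witness of each kind for every retained link. Both start at $u_e$.

**Lemma 4.8.** *We have $\mathrm{ALG}\le2\,\mathrm{OPT}+2\sum_{e\text{ retained}}\ell_e$.*

*Proof.* In $I_\sigma$, the links with $r_e<2^{\sigma-w-3}$ have total price at most $2|I_\sigma|2^{\sigma-w-3}$. By (2), this is at most one eighth of the group's payment.

By Lemma 4.5, the links without a coarse witness have total price at most
$$\sum_{j\ge1}2^{j-1}\,\frac{8(19+2j)}{2^{10}4^j}\,\mathrm{ALG}=\frac{23}{256}\,\mathrm{ALG}.$$
There are fewer than $L$ groups, so the links without a fine witness have total price at most
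$$L\cdot\frac{8(20+3\log_2L)}{2^{10}L^2}\,\mathrm{ALG}\le\frac{26}{512}\,\mathrm{ALG}.$$
Each of the three losses is at most $\mathrm{ALG}/8$. Thus $\mathrm{ALG}\le\mathrm{OPT}+\frac38\mathrm{ALG}+\sum_{e\text{ retained}}\ell_e$. ∎

### 4.3 Hausdorff Content and Crowded Regions

For $R>0$, define
$$\Phi(R)=\inf\sum_{U\in\mathcal U}\operatorname{diam}U,$$
where $\mathcal U$ ranges over the finite covers of $F^*$ by sets of diameter at most $R$. The function $\Phi$ is nonincreasing. Cutting the edges of $F^*$ into short intervals shows that $0\le\Phi\le\mathrm{OPT}$. Consequently, for $0<\alpha<\beta$,
$$\sum_{r\in2^{\mathbb Z}}\bigl(\Phi(\alpha r)-\Phi(\beta r)\bigr)\le\lceil\log_2(\beta/\alpha)\rceil\,\mathrm{OPT}.\tag{3}$$

**Definition 4.9 (Crowded points).** Let $N$ be a $\rho$-separated set of $\rho$-active terminals, and let $R\ge\rho$. A point $x\in N$ is *$R$-crowded* if $|N\cap B(x,R)|\ge56R/\rho$. Let $N^*$ be the set of points of $N$ within distance $R$ of an $R$-crowded point.

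**Lemma 4.10.** *In this setting:*

*(a) If $N$ lies in a union $F'$ of trees of $F^*$, then $|N|\le2c(F')/\rho$.*

*(b) $|N^*|\le8\bigl(\Phi(\rho/4)-\Phi(7R)\bigr)/\rho$.*

*Proof.* The optimal tree of each $x\in N$ has a point at distance at least $\rho/2$ from $x$. So the disjoint balls $B(x,\rho/2)$ each contain length at least $\rho/2$ of $F'$. This proves (a).

For (b), let $\mathcal U$ be a finite cover of $F^*$ by sets of diameter at most $\rho/4$. For $x\in N$, let $\mathcal U_x$ consist of the sets that meet $B(x,\rho/4)$. These sets lie in $B(x,\rho/2)$, so the families $\mathcal U_x$ are disjoint. The 1-Lipschitz map $\operatorname{dist}(x,\cdot)$ sends $F^*\cap B(x,\rho/4)$ onto $[0,\rho/4]$. Hence the diameters in $\mathcal U_x$ sum to at least $\rho/4$.

Choose a $2R$-net $Z$ of the crowded points. Let $N^+$ be the set of points of $N$ within distance $3R$ of $Z$. Then $N^*\subseteq N^+$. The balls $B(z,R)$ for $z\in Z$ are disjoint, so $|N^+|\ge56R|Z|/\rho$.

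Delete from $\mathcal U$ every family $\mathcal U_x$ with $x\in N^+$, and add the balls $B(z,3R+\rho/2)$ for $z\in Z$. The result covers $F^*$ by sets of diameter at most $7R$. The sum of the diameters has dropped by at least
$$|N^+|\rho/4-7R|Z|\ge|N^+|\rho/8.$$
Taking the infimum over $\mathcal U$ proves (b). ∎

### 4.4 Chord Graphs and Hubs

Fix a scale $r$, an integer $g\ge1$, and a radius $0<\rho\le r/(12g)$. Let $\mathcal E$ be a set of retained links of scale $r$, possibly from different groups. Suppose each has a chosen $(\Lambda,\eta)$-witness, where $\Lambda\ge2$ and $\eta r\le\rho$. Let $N$ be a set of terminals, and suppose each end $x$ of these witnesses is assigned a point $[x]\in N$ within distance $\rho$.

The *chord graph* has vertex set $N$. For each $e\in\mathcal E$, whose witness runs from $u_e$ to $v$, it has an edge $[u_e][v]$, called a *chord*. Chords inherit the order of their links. Extend each witness by shortest paths to the two ends of its chord. The resulting walk has

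- length at most $3\Lambda r$,
- residual length at most $3\rho$ after $e$, and
- ends at residual distance at least $r/2-2\rho$ before $e$.

**Lemma 4.11.** *The chord graph has no cycle with at most $2g$ edges, counting loops and parallel edges as cycles. If every ball $B(x,3g\Lambda r)$ with $x\in N$ contains at most $q$ points of $N$, then $|\mathcal E|\le2q^{1/g}|N|$.*

*Proof.* Suppose there is such a cycle, and let $e$ be its last chord. Before $e$, the other chords join its ends at residual length at most $3\rho(2g-1)\le r/2-3\rho$. This contradicts the third property above.

If $|\mathcal E|>2q^{1/g}|N|$, then some subgraph has minimum degree greater than $q^{1/g}+1$. By the girth bound, each vertex $x$ of this subgraph has more than $q$ vertices within $g$ hops. They all lie in $B(x,3g\Lambda r)$, a contradiction. ∎

The next lemma replaces the bound on ball sizes by a bound on the hub number. It is the only place where that number is used.

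**Lemma 4.12.** *Suppose that $\rho\le r/(200g)$ and that $M(\varepsilon)\le2^g$ for some $\varepsilon\le1/(150g\Lambda)$. Then $|\mathcal E|\le4|N|$.*

*Proof.* The *past neighborhood* of an end of a chord is the set of vertices reachable from that end by at most $g$ earlier chords. Call a chord *early* if one of its two past neighborhoods has fewer than $2^g$ vertices. Otherwise call it *late*.

There are at most $3|N|$ early chords. If not, some of them form a subgraph of minimum degree at least four. Removing the last chord of this subgraph leaves minimum degree at least three. By Lemma 4.11, both past neighborhoods of the removed chord then have at least $2^g$ vertices, a contradiction.

Now scan the ends of the late chords in time order. Record the past neighborhood of an end if it is disjoint from all neighborhoods recorded so far, and in that case call the end a *center*. The set $Y$ of centers has size at most $|N|/2^g$. Each end of a late chord $e$ is joined to a center by at most $2g$ chords that precede $e$.

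Apply Definition 1.1 to $Y$ with $R=15g\Lambda r$. This gives a set $\mathcal H$ with $|\mathcal H|\le2^g|Y|\le|N|$.

Fix a late chord $e$, and let $x,y$ be the centers found for its ends. They are joined by at most $4g+1\le5g$ chords, none later than $e$. The corresponding walk has length at most $R$. Its residual length after $e$ is at most $15g\rho\le0.075r$. Before $e$, the residual distance between $x$ and $y$ is at least
$$r/2-2\rho-12g\rho\ge0.43r.$$
In particular, $x\ne y$. The walk therefore passes within distance $\varepsilon R\le0.1r$ of a vertex $z$ with $(x,z),(y,z)\in\mathcal H$.

After $e$, both $x$ and $y$ are within residual distance $0.175r$ of $z$. Before $e$, at least one of them was at residual distance $0.215r$ or more from $z$. So the residual distance of some pair in $\mathcal H$ drops below $r/5$ during the period of $e$. This happens at most once for each pair. Hence there are at most $|N|$ late chords. ∎

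### 4.5 Three Kinds of Links and Proof of Theorem 1

Put $g_*=\lceil\log_2(2M)\rceil$, so that $1\le g_*\le L$. We divide the retained links into dense, intermediate, and sparse links.

**Dense links.** For each scale $r$, put
$$\rho=\frac r{200g_*},\qquad R=21\Lambda_Jr,$$
and let $N_r$ be a $\rho$-net of all $r$-active terminals. A retained link of scale $r$ is *dense* if $[u_e]$ is $R$-crowded in $N_r$.

Form the chord graph of the fine witnesses of these links. Each chord has a crowded end, and its ends are at distance at most $3\Lambda_Jr\le R$. So we may take $N_r^*$ as the vertex set. Lemma 4.12 applies with $g=g_*$, because
$$\frac r{200L}\le\rho\qquad\text{and}\qquad\varepsilon_k\le2^{-18}L^{-3}\le\frac1{150g_*\Lambda_J}.$$
By Lemmas 4.12 and 4.10(b), the dense links of scale $r$ have total price at most
$$8r|N_r^*|=O(g_*)\Bigl(\Phi\Bigl(\frac r{800g_*}\Bigr)-\Phi(147\Lambda_Jr)\Bigr).$$
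Summing over $r$ with (3) gives
$$\sum_{e\text{ dense}}\ell_e=O(g_*\log L)\,\mathrm{OPT}.\tag{4}$$

**The remaining links.** Fix a level $j$ and a scale $r$, and consider the retained links of this level and scale that are not dense. Put
$$\rho'=\frac r{100},\qquad R'=18\Lambda_jr.$$
Let $N_{j,r}$ be a $\rho'$-net of the ends of their coarse witnesses. Form the chord graph of the coarse witnesses on $N_{j,r}$, with $g=6$. Note that $R'=3g\Lambda_jr$. Call a link *intermediate* if its chord has an end that is $R'$-crowded in $N_{j,r}$, and *sparse* otherwise.

**Intermediate links.** We claim that
$$|N_{j,r}\cap B(x,R')|=O(L^3)\qquad\text{for every }x\in N_{j,r}.\tag{5}$$
The point $x$ is within distance $2\Lambda_jr$ of $u_e$ for some link $e$ of scale $r$ that is not dense. Map each $y\in N_{j,r}\cap B(x,R')$ to its nearest point in $N_r$. This map is injective, since $\rho'\ge2\rho$. Every image lies within distance $20\Lambda_jr+2\rho\le R$ of the point of $N_r$ assigned to $u_e$. That point is not crowded, so there are fewer than $56R/\rho=O(L^3)$ images. This proves (5).

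The chords of intermediate links have both ends in $N_{j,r}^*$. By (5) and Lemma 4.11, there are $O(L^{1/2})|N_{j,r}^*|$ of them. By Lemma 4.10(b), their total price is
$$O(L^{1/2})\bigl(\Phi(r/400)-\Phi(126\Lambda_jr)\bigr).$$
Sum over $r$ using (3), and then over the $J=\log_2L$ levels:
$$\sum_{e\text{ intermediate}}\ell_e=O(L^{1/2}\log^2L)\,\mathrm{OPT}=O(L)\,\mathrm{OPT}.\tag{6}$$

**Sparse links.** Apply Lemma 4.11 on the points of $N_{j,r}$ that are not crowded, with $q=56R'/\rho'=O(4^j)$. It shows that there are $O(2^{j/3})|N_{j,r}|$ sparse links of level $j$ and scale $r$.

Write $w=L/2^j$. The points of $N_{j,r}$ lie in the forests $F_\sigma$ of level $j$ for which $\sigma-w-3\le\log_2r\le\sigma$. Each $\sigma$ satisfies this condition for $w+4\le5w$ scales. Lemma 4.10(a) and the disjointness of these forests give
$$\sum_rr|N_{j,r}|\le200\cdot5w\sum_{\sigma\text{ of level }j}c(F_\sigma)\le\frac{1000L}{2^j}\,\mathrm{OPT}.$$
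Therefore
$$\sum_{e\text{ sparse}}\ell_e=\sum_{j=1}^JO(2^{-2j/3}L)\,\mathrm{OPT}=O(L)\,\mathrm{OPT}.\tag{7}$$

*Proof of Theorem 1.* Substitute (4), (6), and (7) into Lemma 4.8. This gives $\mathrm{ALG}=O(L+g_*\log L)\,\mathrm{OPT}$. Finally, $L=\Theta(\log(2k))$, $\log L=\Theta(\log\log(4k))$, and $g_*=\Theta(\log(2M))$. ∎

### 4.6 Hub Numbers and Proof of Theorem 2

**Lemma 4.13.** *If $X$ has doubling dimension at most $d$, then $M(\varepsilon)\le(8/\varepsilon)^d$.*

*Proof.* Let $Z$ be an $\varepsilon R$-net of $X$, and pair each $x\in Y$ with all points of $Z\cap B(x,2R)$. For a path of cost at most $R$ from $x$ to $y$, the net point $[x]$ is a suitable hub. The terminals in $B(x,2R)$ can be covered by at most $(8/\varepsilon)^d$ balls of radius $\varepsilon R/2$. Each of these balls contains at most one point of $Z$. ∎

For excluded minors we need a separator made of a few short paths. The following argument adapts that of [PRS94]. We let the two sides overlap slightly instead of adding the boundaries of balls to the separator.

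**Lemma 4.14.** *Let $G$ have no $K_h$ minor. Let $Y\subseteq V$ have size $n\ge2$, let $R>0$, and let $0<\gamma\le1/12$. There are sets $Y_1,Y_2\subseteq Y$ and $S\subseteq V$ such that:*

*(a) $|Y_1|,|Y_2|\le3n/4$ and $|Y_1|+|Y_2|\le(1+\gamma)n$;*

*(b) $S$ is the vertex set of a union of at most $h^2$ paths, each of cost $O(\gamma^{-1}R\log n)$;*

*(c) every path of cost at most $R$ between vertices of $Y$ meets $S$, or has both ends in $Y_1$, or has both ends in $Y_2$.*

*Proof.* Put $q=\lceil2\log_{1+\gamma}n\rceil+3$ and $\Delta=2qR$. We maintain a vertex set $U$, a set $Y^\circ\subseteq Y$, and a family $\mathcal T$ of disjoint, pairwise adjacent trees outside $U$. Since $G$ has no $K_h$ minor, $|\mathcal T|<h$ at all times. Initially $U=V$, and $Y^\circ$ and $\mathcal T$ are empty. We preserve the following invariant.

> If a path of cost at most $R$ starts in $(Y\cap U)\setminus Y^\circ$ and leaves $U$, then its first vertex outside $U$ belongs to a tree of $\mathcal T$.

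While $|Y\cap U|>2n/3$, perform the following round. First discard from $\mathcal T$ every tree with no neighbor in $U$. This preserves the invariant. Then choose $v\in U$, and let $\delta$ denote distance from $v$ in $G[U]$, possibly infinite.

*Case 1: $\delta\le\Delta$ throughout $U$.* In a shortest-path tree of $G[U]$ rooted at $v$, take a path from $v$ to one neighbor of each tree of $\mathcal T$. If $\mathcal T$ is empty, take just $v$. Add the union of these paths to $\mathcal T$ as a new tree, and remove its vertices from $U$. The invariant is preserved.

*Case 2: some vertex of $U$ has $\delta>\Delta$.* Let $a_i$ count the vertices of $Y\cap U$ with $\delta\le2iR$, and put $b_i=|Y\cap U|-a_i$. Some $0\le i<q$ satisfies
$$a_{i+1}-a_i\le\gamma\min\{a_i,b_{i+1}\}.\tag{8}$$
Otherwise, each such $i$ has $a_{i+1}>(1+\gamma)a_i$ or $b_i>(1+\gamma)b_{i+1}$. Each of these alternatives can occur at most $1+\log_{1+\gamma}n$ times, which contradicts the choice of $q$.

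Split $U$ into the two nonempty sets $\{\delta\le(2i+1)R\}$ and $\{\delta>(2i+1)R\}$. Remove from $U$ the one containing fewer vertices of $Y$, breaking ties arbitrarily. Add to $Y^\circ$ the $a_{i+1}-a_i$ vertices of $Y$ in the band $2iR<\delta\le(2i+2)R$. A path of cost at most $R$ in the old graph $G[U]$ that joins the two sets must start in this band. Hence the invariant is preserved. By (8), $Y^\circ$ grows by at most $\gamma$ times the number of vertices of $Y$ removed from $U$.

Every round shrinks $U$, so the process stops. At that point $|Y^\circ|\le\gamma n$. Let $S$ be the vertex set of the final trees, and put
$$Y_1=Y\cap U,\qquad Y_2=\bigl(Y\setminus(U\cup S)\bigr)\cup Y^\circ.$$
Each tree is a union of at most $h$ paths of cost at most $\Delta$, which gives (b).

For (a), we have $|Y_1|\le2n/3$ and $|Y_1|+|Y_2|\le(1+\gamma)n$. Before the last round, $|Y\cap U|>2n/3$. If that round was in Case 1, the vertices it removed lie in $S$. If it was in Case 2, it kept at least half of $Y\cap U$. In both cases $|Y\setminus(U\cup S)|<2n/3$, so $|Y_2|\le(2/3+\gamma)n\le3n/4$.

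For (c), consider such a path that avoids $S$. If it stays in $U$, both ends lie in $Y_1$. Otherwise each end is either outside $U\cup S$ or, by the invariant, in $Y^\circ$. Then both ends lie in $Y_2$. ∎

**Lemma 4.15.** *If $G$ has no $K_h$ minor, then $M(\varepsilon)=O\bigl(h^2\varepsilon^{-1}\log^3(2k)\bigr)$.*

*Proof.* Fix $Y\subseteq X$ and $R$, and put $\gamma=1/(12\log_2(4k))$. If $|Y|\ge2$, apply Lemma 4.14. Choosing vertices greedily along the paths of $S$, we obtain a set $Z$ of $O(h^2\varepsilon^{-1}\log^2(2k))$ vertices such that every vertex of $S$ is within distance $\varepsilon R$ of $Z$. Add $Y\times Z$ to $\mathcal H$. Then recurse on $Y_1$ and $Y_2$, in the same graph and with the same $\gamma$.

Consider a path of cost at most $R$ between distinct vertices of $Y$. By (c), it meets the separator of some recursive call whose set contains both of its ends. That call supplies the required hub.

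By (a), the recursion has at most $3\log_2(4k)$ levels. The sets at any one level have total size at most $e^{1/4}|Y|$. The bound on $|\mathcal H|$ follows. ∎

*Proof of Theorem 2.* We have $\log(1/\varepsilon_k)=O(\log L)$.

For (a), Lemma 4.15 gives $\log(2M)=O(\log h+\log L)$. By Theorem 1, the ratio is $O(L+\log h\log L)$. If $\log h\le\sqrt L$, this is $O(L)$. Otherwise $\log L\le2\log\log h$.

For (b), Lemma 4.13 and Theorem 1 give the ratio $O(L+d\log^2L)$. If $d\le\sqrt L$, this is $O(L)$. Otherwise $\log L\le2\log d$. ∎

## 5 The Lower Bound

Throughout Sections 5.1–5.3, $m$ is a sufficiently large integer.

### 5.1 The torus and the candidate shortcuts

Let $\Gamma=\mathbb Z_m^{m+1}$, with coordinates numbered $0,\dots,m$. The *base graph* on $\Gamma$ has *short edges* of cost $1$, which change coordinate $0$ by $\pm1$. It also has *long edges* of cost $m$, which change one other coordinate by $\pm1$. The $m^m$ cycles of short edges can be spanned by paths and joined by $m^m-1$ long edges. Hence any set of requests has
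$$\mathrm{OPT}<2|\Gamma|.\tag{9}$$

A *type* is a power of two $n\in[m^{0.6},m^{0.7}]$. There are $\Theta(\log m)$ types. Put
$$\pi_n=\frac{mn}{30},\qquad\kappa=\frac{m\ln m}{1000},\qquad\delta_n=\frac\kappa{\pi_n}.$$
For large $m$ we have $\pi_n\ge\max\{m,24\kappa\}$ and $\sum_n\delta_n\le1$.

Let $\mu_n$ be the following distribution on $\Gamma$. The coordinates are independent, and coordinate $0$ is uniform. Each other coordinate equals $+1$ or $-1$ with probability $n/(2m)$ each, and equals $0$ otherwise.

Let $\nu_n$ be the restriction of $\mu_n$, without renormalization, to the vectors with between $n/2$ and $2n$ nonzero entries among coordinates $1,\dots,m$. This measure is symmetric. By Chebyshev's inequality, its total mass is at least $1/2$.

For every type $n$ and every unordered pair $\{x,y\}$, independently create a *shortcut* of type $n$ and cost $\pi_n$ between $x$ and $y$, with probability $\delta_n\nu_n(y-x)$.

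**Definition 5.1 (Good shortcuts).** To test a shortcut $e$ of type $n$, delete $e$ and make all other shortcuts of type at least $n$ free. Leave all other costs unchanged. Call $e$ *bad* if its ends are then at distance at most $\pi_n$, and *good* otherwise.

### 5.2 Why few shortcuts are bad

Put $f_0=\lceil\sqrt m\rceil$.

**Lemma 5.2.** *Every atom of $\nu_n$ has mass at most $m^{-0.15n}$. Every atom of a convolution of at least $f_0$ measures of the form $\nu_{n'}$ has mass at most $m^{-0.04m}$.*

*Proof.* An atom of $\nu_n$ has mass at most $(n/2m)^{n/2}\le m^{-0.15n}$.

Convolution with a measure of mass at most one does not increase the largest atom, and $\nu_{n'}\le\mu_{n'}$. So it suffices to treat the sum of exactly $f_0$ independent vectors with laws of the form $\mu_{n'}$.

Fix a coordinate other than $0$, and let $W$ count the summands that are nonzero in it. Then $\operatorname{Var}W\le\mathbb EW$ and $\mathbb EW\ge m^{0.1}$. By Chebyshev's inequality, $W<m^{0.1}/2$ with probability at most $4m^{-0.1}$. Given $W$, the coordinate is a sum of $W$ random signs, and it does not wrap around because $2f_0<m$. It takes any given value with probability at most $(W+1)^{-1/2}$. Hence each value of this coordinate has probability at most
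$$4m^{-0.1}+\sqrt2\,m^{-0.05}\le m^{-0.04}.$$
The $m$ coordinates are independent, which gives the claim. ∎

**Lemma 5.3.** *Fix $x\in\Gamma$ and a type $n$. For $\xi$ in the support of $\nu_n$, let $\beta(\xi)$ be the probability that the type-$n$ shortcut $\{x,x+\xi\}$ is bad, given that it is present. Then $\sum_\xi\nu_n(\xi)\beta(\xi)\le1/4$.*

*Proof.* If the shortcut is bad, some simple path from $x$ to $x+\xi$ avoids it and has test cost at most $\pi_n$. Call the long edges and shortcuts on this path *jumps*. Before, between, and after the jumps, the path makes monotone runs of short edges, which may be empty.

A jump is *free* if it is a shortcut of type at least $n$, and *paid* otherwise. Let $f$ and $b$ be the numbers of free and paid jumps. Every paid jump costs at least $m$, so $b\le n/30$.

The *pattern* of the path records, in order, the signed length of each run, the direction of each long edge, and the type of each shortcut. If its shortcuts have types $n_1,\dots,n_a$, its *weight* is $\delta_{n_1}\cdots\delta_{n_a}$.

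Given the pattern, the path is determined by the displacements $\xi_1,\dots,\xi_a$ of its shortcuts. They must satisfy $\xi-\sum_l\xi_l=z$, where $z$ is the total displacement of the runs and long edges. These shortcuts are distinct from each other and from the tested one. So they are all present with probability $\prod_l\delta_{n_l}\nu_{n_l}(\xi_l)$. By a union bound and symmetry, the pattern contributes at most
$$\text{weight}\cdot(\nu_n*\nu_{n_1}*\dots*\nu_{n_a})(z)$$
to the sum in the lemma. By Lemma 5.2, the second factor is always at most $m^{-0.15n}$. It is at most $m^{-0.04m}$ when $f\ge f_0$.

We now bound the total weight of the patterns with given $b$ and $f$. Let $1/\pi_n\le\theta\le1$. The $b+f+1$ runs have total length at most $\pi_n$, so they can be chosen in at most
$$e^{\theta\pi_n}\Bigl(\sum_{u\in\mathbb Z}e^{-\theta|u|}\Bigr)^{b+f+1}\le e^{\theta\pi_n}(3/\theta)^{b+f+1}$$
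ways. There are at most $2^{b+f}$ orders of paid and free jumps. The choices for one paid jump have total weight at most $2m+1\le3m$. Those for one free jump have total weight $\sum_{n'\ge n}\delta_{n'}\le2\kappa/\pi_n$. The total weight is therefore at most
$$e^{\theta\pi_n}\,\frac3\theta\Bigl(\frac{18m}\theta\Bigr)^b\Bigl(\frac{12\kappa}{\theta\pi_n}\Bigr)^f.$$
Both $3/\theta$ and $18m/\theta$ are at most $m^3$. Summing over $b\le n/30$, the patterns with $f$ free jumps have total weight at most
$$m^{0.1n+4}\,e^{\theta\pi_n}\Bigl(\frac{12\kappa}{\theta\pi_n}\Bigr)^f.\tag{10}$$

For $f<f_0$, take $\theta=1/\pi_n$ in (10). These patterns contribute at most $m^{0.1n+O(\sqrt m)-0.15n}$ in total. This is $o(1)$, since $n\ge m^{0.6}$.

For $f\ge f_0$, take $\theta=24\kappa/\pi_n$. Then $e^{\theta\pi_n}=m^{0.024m}$, and the last factor in (10) is $2^{-f}$. These patterns contribute at most $2m^{0.1n+4+0.024m-0.04m}$ in total. This is $o(1)$, since $n\le m^{0.7}$. ∎

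### 5.3 The instance and its dimension

*Proof of Theorem 3.* By Lemma 5.3, the expected total cost of the good shortcuts of type $n$ is
$$\frac{|\Gamma|}2\,\pi_n\delta_n\sum_\xi\nu_n(\xi)\bigl(1-\beta(\xi)\bigr)\ge\frac{|\Gamma|\kappa}8.$$
Summing over the types, we can fix an outcome in which the good shortcuts have total cost $\Omega(|\Gamma|\,m\log^2m)$.

Let $G$ consist of the base graph and the good shortcuts. Request the ends of the good shortcuts in nonincreasing order of type. We claim that greedy buys exactly the requested shortcut each time. By induction, when a shortcut $e$ of type $n$ is requested, all purchased edges are shortcuts of type at least $n$. So the residual cost of any other path between the ends of $e$ is at least its test cost, which exceeds $\pi_n$. This proves the claim.

With (9), we obtain $\mathrm{ALG}=\Omega(m\log^2m)\,\mathrm{OPT}$. The purchased edges form a forest, so there are fewer than $|\Gamma|$ requests.

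It remains to bound the dimension. The ends of a type-$n$ shortcut are at base distance at most $2nm+m\le90\pi_n$. Hence
$$\operatorname{dist}_G\le\operatorname{dist}_{\mathrm{base}}\le90\operatorname{dist}_G.$$
Let $Y\subseteq\Gamma$ and $x\in Y$. Let $Z$ be a $\rho$-net, in the base metric, of the points of $Y$ within $G$-distance $2\rho$ of $x$. The $G$-balls of radius $\rho$ around $Z$ cover these points.

The base metric is a quotient of a weighted $\ell_1$ norm on $\mathbb Z^{m+1}$. Lift each point of $Z$ to within distance $180\rho$ of a fixed lift of $x$. The lifts are $\rho$-separated. Comparing volumes in $\mathbb R^{m+1}$ gives $|Z|\le361^{m+1}<2^{9(m+1)}$. ∎

### 5.4 The competitive ratio

The term $\log k$ comes from a variant of the example of Imase and Waxman [IW91]. We include it to check that it belongs to both classes.

**Lemma 5.4.** *For every $n\ge2$ there is an outerplanar instance with fewer than $2^n$ pairs, terminals of doubling dimension at most $3$, and $\mathrm{ALG}\ge\frac{n-1}4\,\mathrm{OPT}$.*

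*Proof.* Take the path on $0,\dots,2^n-1$ with unit costs, so that $\mathrm{OPT}<2^n$. For each $1\le a\le n-1$ and each vertex $x$ that is an odd multiple of $2^a$, add the edge $\{x-2^a,x\}$. Give it *rank* $a$ and cost $2^a(1-a/(2n))$.

These edges span dyadic intervals, so the graph is outerplanar. The distance between $x$ and $y$ lies between $|x-y|/2$ and $|x-y|$. Thus a ball of radius $2\rho$ lies in an interval of length $8\rho$, and eight balls of radius $\rho$ cover it.

Request the added edges in nonincreasing order of rank. Suppose greedy has bought exactly the earlier ones when $\{x-2^a,x\}$ is requested. Its tree contains $x-2^a$ and consists of multiples of $2^a$ other than $x$. Any path from $x$ to this tree therefore spans at least $2^a$ units on unpurchased edges. These edges cost at least $1-a/(2n)$ per unit, with equality only at rank $a$. The requested edge is the only edge of rank $a$ at $x$, so it is the unique cheapest choice.

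Each rank has $2^{n-a-1}$ edges, each of cost at least $2^{a-1}$. Hence $\mathrm{ALG}\ge(n-1)2^{n-2}$. ∎

*Proof of Corollary 1.2.* The upper bounds follow from Theorem 2 and from Theorem 1 with $M\le2k$.

For the lower bounds, repeating a served pair changes neither cost, so it suffices to use at most $k$ pairs. Outerplanar graphs have no $K_4$ minor. Lemma 5.4 therefore gives $\Omega(\log k)$ in both classes. This settles the claim when $h$ or $d$ is bounded by an absolute constant, so assume that they are large.

For excluded minors, apply Theorem 3 with the largest $m$ such that $m^{m+1}<\min\{h,k\}$. The graph has fewer than $h$ vertices, so it has no $K_h$ minor. Since $m\log m=\Theta(\log\min\{h,k\})$, the ratio is $\Omega(\min\{\log h\log\log h,\ \log k\log\log k\})$.

For doubling dimension, take the largest $m$ with $9(m+1)\le d$ and $m^{m+1}\le k$. Then $m=\Theta(\min\{d,\ \log k/\log\log k\})$, and the ratio is $\Omega(\min\{d\log^2d,\ \log k\log\log k\})$. ∎
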